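# Orthogonally additive maps on the $L^p$-spaces of an arbitrary von Neumann algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaminos, Godoy and Villena proved that a continuous orthogonally additive $m$-homogeneous polynomial on the $L^p$-space of a semifinite von Neumann algebra has the form $\Phi(x^m)$ with $\Phi$ linear. We prove this for every von Neumann algebra, every $0<p<\infty$ and every Hausdorff topological vector space as target. For Banach targets and algebras without type $\mathrm I_2$ summand, we also replace the polynomial hypothesis by a Lipschitz condition and allow any real degree $m\in[1,p]$. As an application, every linear isometry between noncommutative $L^p$-spaces, $1\le p<\infty$, $p\ne2$, is typical. This answers a question of Sherman.

## 1. Results

Let $M$ be a von Neumann algebra and $L^p(M)$ its Haagerup $L^p$-space. A map $P$ defined on $L^p(M)$ or on $L^p(M)_+$ is *orthogonally additive* if
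$$P(x+y)=P(x)+P(y)\qquad\text{whenever }x,y\in L^p(M)_+\text{ and }xy=0 .$$

### Previous results

*Polynomials.* Orthogonally additive polynomials were represented on classical $L^p$-spaces in [Su], on Banach lattices in [BLL], and on $C^*$-algebras in [PPV]. The best result we know for noncommutative $L^p$-spaces is [AGV, Theorem 3.2], which is Theorem A below for **semifinite** $M$. Its proof restricts $P$ to corners $eMe\subset L^p$ of finite trace. In type III there are no such corners, and a positive element may have no nontrivial orthogonal decomposition at all.

*Non-polynomial maps.* Following Watanabe, Sherman [S1] says that $M$ has $\mathrm{EP}p$ if every continuous, nonnegative, positively homogeneous, orthogonally additive function on $L^p(M)_+$ is additive. He proved $\mathrm{EP}p$, for $1\le p<\infty$, for **approximately semifinite** algebras without type $\mathrm I_2$ summand. The approximately semifinite algebras include the semifinite algebras, the hyperfinite algebras, and the $\mathrm{III}_0$ factors with separable predual.

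*Isometries.* Sherman asked whether every $L^p$-isometry is *typical*, that is, of the form in Theorem C below [S1, Question 1.1]. This was known for semifinite domains [Y, JRS], for 2-isometries [JRS], for surjective isometries [S2], for $p=1$ (Kirchberg; see [S1]), and for approximately semifinite domains [S1].

### New results

**Theorem A.** Let $M$ be any von Neumann algebra, $0<p<\infty$, $m\ge2$ an integer, and $X$ a complex Hausdorff topological vector space. A continuous $m$-homogeneous polynomial $P:L^p(M)\to X$ is orthogonally additive if and only if
$$P(x)=\Phi(x^m)\qquad(x\in L^p(M))$$
for a continuous linear map $\Phi:L^{p/m}(M)\to X$. The map $\Phi$ is unique.

**Theorem B.** Let $M$ be any von Neumann algebra without type $\mathrm I_2$ summand. Let $1\le m\le p<\infty$ be real numbers, put $q=\max\{p,2\}$, and let $X$ be a complex Banach space. Suppose that $P:L^p(M)_+\to X$ is orthogonally additive and that $P(\lambda x)=\lambda^mP(x)$ for $\lambda\ge0$. The following are equivalent.

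1. $P(x)=\Phi(x^m)$ for a (unique) bounded linear map $\Phi:L^{p/m}(M)\to X$.
2. $P$ is Lipschitz on the positive unit ball.
3. $P$ is $\alpha$-Hölder on the positive unit ball for some $\alpha\in(\frac q{q+1},1]$.

**Theorem C.** Let $M,N$ be any von Neumann algebras, let $1\le p<\infty$, $p\neq2$, and let $T:L^p(M)\to L^p(N)$ be a linear isometry, not necessarily surjective. Then there are a normal Jordan $*$-monomorphism $J:M\to N$, a normal positive projection $E$ of $N$ onto $J(M)$ with $E(1)=J(1)$, and a partial isometry $w\in N$ with $w^*w=J(1)$, such that
$$T(\varphi^{1/p})=w\,(\varphi\circ J^{-1}\circ E)^{1/p}\qquad(\varphi\in M_*^+).$$

Type $\mathrm I_2$ must be excluded in Theorem B. On $M_2(\mathbb C)_+$, in Pauli coordinates, the function $\lambda1+n\cdot\sigma\mapsto n_3^3/|n|^2$ (equal to $0$ at $n=0$) is Lipschitz, homogeneous and orthogonally additive, but not additive. We do not decide whether mere continuity suffices in Theorem B, so we do not prove $\mathrm{EP}p$ itself.

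## 2. Preliminaries

We use [Te] for the basic theory. Let $\widetilde M$ be the crossed product of $M$ by a modular group, with dual action $\theta$ and trace $\tau$. Thus $\widetilde M^\theta=M$ and $\tau\circ\theta_t=e^{-t}\tau$. The space $L^p=L^p(M)$ consists of the $\tau$-measurable $x$ with $\theta_t(x)=e^{-t/p}x$.

We identify $z\in L^1$ with $\operatorname{tr}(z\,\cdot)\in M_*$, and $eL^pe$ with $L^p(eMe)$. For semifinite $M$ we identify $L^p$ with the tracial space. Powers of positive operators are taken on their supports. We need the following known facts.

**(P1)** The map $x\mapsto x^{p/r}$ is a homeomorphism $L^p_+\to L^r_+$ for $0<p,r<\infty$ [Ra, Lemma 3.2]. Every $x\in L^p$ equals $x_1-x_2+i(x_3-x_4)$ with $x_j\ge0$ and $\|x_j\|_p\le C_p\|x\|_p$.

**(P2)** For $1\le p,r<\infty$, the Mazur map $\mathcal M_{p,r}:u|x|\mapsto u|x|^{p/r}$ is $\min\{1,p/r\}$-Hölder on the unit ball of $L^p$ [Ri].

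**(P3)** If $x,y\in L^p_+$, $x^2\le y^2$ and $e=\operatorname{supp}y$, then $x=ay$ for a contraction $a\in eMe$. For measurable $b$, the equation $by=0$ implies $be=0$, and $yb=0$ implies $eb=0$. We call this *cancellation*. If $h,k\in L^p_+$ and $a\in M$, then $k^{it}ah^{-it}$ is $\theta$-invariant and so lies in $M$.

**(P4)** For $h\in L^p_+$, $c\in M$ and $q=\max\{p,2\}$,
$$\|ch\|_p^q\le C_h\,\|c\|^{q-2}\,\|ch^{p/2}\|_2^2 .$$
This is Hölder's inequality for $p\le2$, and interpolation between $M$ and $L^2$ for $p>2$ [Ko]. Consequently, if $a_n\to a$ strongly and boundedly, then $a_nza_n^*\to aza^*$ in $L^r$ for each $z\in L^r_+$.

If $P$ is an $m$-homogeneous polynomial, $\check P$ denotes its symmetric $m$-linear map. The polarization formula
$$m!\,\check P(x_1,\dots,x_m)=\sum_{I\subset\{1,\dots,m\}}(-1)^{m-|I|}P\Big(\sum_{i\in I}x_i\Big)$$
shows that $P$ is determined by its values on any spanning convex cone.

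**A common reduction.** In Theorems A and B put
$$r=p/m,\qquad \rho(z)=P(z^{1/m})\quad(z\in L^r_+).$$
If $P$ is continuous and orthogonally additive, so is $\rho$, and $\rho$ is positively homogeneous of degree one. It suffices to prove that **$\rho$ is additive**. Indeed, $\rho$ then extends uniquely to a linear map $\Phi$ on $L^r$, which is continuous by (P1). In Theorem A the identity $P(x)=\Phi(x^m)$ passes from $L^p_+$ to $L^p$ by polarization.

When $M$ is properly infinite, we fix isometries $s_1,s_2,\ldots\in M$ with $\sum_js_js_j^*=1$, and put $e_n=\sum_{j\le n}s_js_j^*$.

## 3. Proof of Theorem A

The "if" part is immediate. For the converse, we first show that orthogonal additivity of polynomials survives similarities.

**Lemma 3.1.** Let $P$ be an orthogonally additive $m$-homogeneous polynomial on $L^p$.

(a) If $e\in M$ is a projection, $x\in eL^pe$ and $y\in e^\perp L^pe^\perp$, then $P(x+y)=P(x)+P(y)$.

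(b) For every invertible $g\in M$, the polynomial $P_g(x)=P(gxg^{-1})$ is orthogonally additive.

*Proof.* (a) The homogeneous polynomial $(x,y)\mapsto P(x+y)-P(x)-P(y)$ vanishes on a spanning cone of $eL^pe\oplus e^\perp L^pe^\perp$.

(b) Call $g$ *good* if the conclusion holds for every such $P$. Unitaries are good, and products of good elements are good.

Let $b=b^*$ have finite spectrum. For orthogonal positive $x,y$ and any algebraic linear functional $\ell$ on $X$, the function
$$\zeta\mapsto\ell\big(P_{\exp(\zeta b)}(x+y)-P_{\exp(\zeta b)}(x)-P_{\exp(\zeta b)}(y)\big)$$
is a finite sum of exponentials. It vanishes on $i\mathbb R$, hence everywhere, so $\exp b$ is good. By polar decomposition, every invertible element of a finite-dimensional unital $*$-subalgebra is good.

In particular, $1+\lambda v$ is good whenever $v\in eMe^\perp$ is a partial isometry. Such partial isometries span $eMe^\perp$: write $a=v|a|$, and write $|a|$ as a combination of unitaries of $v^*vMv^*v$. Since $(1+a)(1+a')=1+a+a'$ for $a,a'\in eMe^\perp$, every element of $1+eMe^\perp$ is good.

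Now take any invertible $g$ and orthogonal positive $x,y$. Let $e$ be the range projection of the idempotent $g(\operatorname{supp}x)g^{-1}$. This idempotent equals $e+a=(1-a)e(1+a)$ for some $a\in eMe^\perp$. Put $k=(1+a)g$. Then $kxk^{-1}\in eL^pe$, $kyk^{-1}\in e^\perp L^pe^\perp$, and $P_g=P_{1-a}(k\cdot k^{-1})$. Apply (a) to $P_{1-a}$. ∎

By Lemma 3.1(a), we may treat the finite and properly infinite summands of $M$ separately. The finite summand is covered by [AGV, Theorem 3.2]. So assume that $M$ is properly infinite.

Call a pair $z_1,z_2\in L^r_+$, with sum $z_3$, *admissible* if $z_1,z_2\ge\varepsilon z_3$ for some $\varepsilon\in(0,1)$ and $\operatorname{supp}z_3\le e_n$ for some $n$. Admissible pairs are dense, since any pair is approximated by
$$\big(e_n(z_1+\delta z_2)e_n,\ e_n(z_2+\delta z_1)e_n\big).$$
It therefore suffices to prove that $\rho$ is additive on admissible pairs. Given one, put $x_i=z_i^{1/m}$, $h=x_3$ and $e=\operatorname{supp}h$.

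### Step 1. An analytic family of similarities

Let $x$ be one of the $x_i$. For $0<\sigma\le m/2$, the Löwner–Heinz inequality gives $\varepsilon h^{2\sigma}\le x^{2\sigma}\le h^{2\sigma}$. By (P3), there is an element $g(\sigma)$, invertible in $eMe$, with $g(\sigma)x^\sigma=h^\sigma$ and $\|g(\sigma)^{\pm1}\|\le\varepsilon^{-1/2}$.

Put $g(0)=e$ and $g(-\sigma)=(g(\sigma)^*)^{-1}$. On the strip $\Sigma=\{|\operatorname{Re}\zeta|\le m/2\}$ define $g(\sigma+it)=h^{it}g(\sigma)x^{-it}$. Then $\|g(\zeta)^{\pm1}\|\le\varepsilon^{-1/2}$, and
$$g(\zeta)x^\zeta=h^\zeta\quad(\operatorname{Re}\zeta\ge0),\qquad h^{-\zeta}g(\zeta)=x^{-\zeta}\quad(\operatorname{Re}\zeta\le0).\tag{1}$$
In both cases $h^mg(\zeta)x^m=h^{m+\zeta}x^{m-\zeta}$.

Compressing this identity by spectral projections of $h$ and $x$ for compact subsets of $(0,\infty)$ shows that $g$ has holomorphic matrix coefficients on dense subspaces. As $g$ is bounded, it is norm holomorphic in the interior of $\Sigma$, and so is $g^{-1}$. The same identity and cancellation give
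$$g(\zeta+1)\,x\,g(\zeta)^{-1}=h\qquad(\zeta,\zeta+1\in\Sigma).\tag{2}$$

Write $g_i$ for the function attached to $x_i$, and set $x_i(\zeta)=g_i(\zeta)x_ig_i(\zeta)^{-1}$. On the substrip $\Sigma_0=\{-m/2\le\operatorname{Re}\zeta\le1-m/2\}$ set
$$y_i(\zeta)=g_i(\zeta)\,x_i\,g_i(\zeta+m-1)^{-1}.$$
By (1), $h^{-\zeta}y_i(\zeta)h^{\zeta+m-1}=x_i^m=z_i$. Cancellation therefore yields
$$y_1(\zeta)+y_2(\zeta)=y_3(\zeta).\tag{3}$$

### Step 2. A functional equation

Fix $\zeta\in\Sigma_0$, an index $i$, and partial isometries $v_0,\dots,v_{m-1}\in M$ with $v_k^*v_l=\delta_{kl}e$. For $c\in M_m(\mathbb C)$ put
$$R(c)=P\Big(\sum_{k,l=0}^{m-1}c_{kl}\,v_k\,g_i(\zeta+k)\,x_i\,g_i(\zeta+l)^{-1}v_l^*\Big).$$
This equals $P_G(\sum c_{kl}v_kx_iv_l^*)$ for the invertible element
$$G=\sum_kv_kg_i(\zeta+k)v_k^*+1-\sum_kv_kv_k^* .$$
By Lemma 3.1(b), $R$ is orthogonally additive. The matrix case of [AGV, Theorem 3.2] gives $R(c)=\Psi(c^m)$ with $\Psi$ linear.

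Consider the matrix units $E_{10},E_{21},\dots,E_{m-1,m-2},E_{0,m-1}$. Among their products in the $m!$ possible orders, the nonzero ones are the $E_{kk}$, each occurring once. Hence
$$\sum_kR(E_{kk})=\Psi(1)=m!\,\check R(E_{10},\dots,E_{m-1,m-2},E_{0,m-1}).$$
By (2), this reads
$$\sum_{k=0}^{m-1}P\big(v_kx_i(\zeta+k)v_k^*\big)=m!\,\check P\big(v_1hv_0^*,\dots,v_{m-1}hv_{m-2}^*,\,v_0y_i(\zeta)v_{m-1}^*\big).\tag{4}$$
The right side depends on $i$ only through its last argument.

For $v\in M$ with $v^*v=e$, define on $\Sigma$
$$f_v(\zeta)=P(vx_1(\zeta)v^*)+P(vx_2(\zeta)v^*)-P(vx_3(\zeta)v^*).$$
From (3) and (4),
$$\sum_{k=0}^{m-1}f_{v_k}(\zeta+k)=0\qquad(\zeta\in\Sigma_0).\tag{5}$$

Suppose that $v,v'$ have initial projection $e$ and ranges under some $e_n$. Every point of $\Sigma$ is $\zeta+k$ with $\zeta\in\Sigma_0$ and $0\le k<m$. Use (5) once with $v_k=v$ and once with $v_k=v'$, keeping the other $v_l$ fixed among $s_{n+1}e,s_{n+2}e,\dots$. Subtraction gives $f_v=f_{v'}$.

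Thus $f:=f_e$ equals $f_{s_je}$ for every $j$, and (5) becomes
$$\sum_{k=0}^{m-1}f(\zeta+k)=0\qquad(\zeta\in\Sigma_0).\tag{6}$$
Since $f(0)=\rho(z_1)+\rho(z_2)-\rho(z_1+z_2)$, we must show that $f(0)=0$. The space $X$ may have no nonzero continuous functionals, so some preparation is needed before Liouville's theorem can be used.

### Step 3. Passing to a quasi-Banach target

Put $L_j(z)=\rho(s_jzs_j^*)-\rho(z)$. The equality $f_{s_je}(0)=f_e(0)$ says that $L_j$ is additive on every admissible pair. By continuity it is additive on $L^r_+$, so it extends to a linear map $L^r\to X$.

By polarization, $P(s_jxs_j^*)-P(x)=L_j(x^m)$ for all $x\in L^p$. Lemma 3.1(a) then gives, for all $x,x'\in L^p$,
$$P(x)+P(x')=P(s_1xs_1^*+s_2x's_2^*)-L_1(x^m)-L_2(x'^m).\tag{7}$$
Let
$$B=\{P(x)+L_1(z)+L_2(z'):\ \|x\|_p,\|z\|_r,\|z'\|_r\le1\}.$$
This set is balanced. It is bounded in $X$ by continuity of $P$ and (P1). By (7), $B+B\subset CB$ for some constant $C$. As $X$ is Hausdorff, the gauge of $B$ is a quasi-norm on $\operatorname{span}B$.

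By the Aoki–Rolewicz theorem, this quasi-norm is equivalent to a $\kappa$-norm for some $0<\kappa\le1$. Let $Y$ be the completion. Then $P$ maps the unit ball of $L^p$ to a bounded subset of $Y$. By polarization, $\check P$ is a bounded multilinear map into $Y$.

### Step 4. Liouville's theorem

Let $\Omega=\{|\operatorname{Re}\zeta|<m/2-1/4\}$. At any $a\in\Omega$, the $n$th Taylor coefficients of $g_i^{\pm1}$ have norm at most $\varepsilon^{-1/2}4^n$. Substituting these series into $\check P$ gives
$$f(\zeta)=\sum_{n\ge0}c_n(a)(\zeta-a)^n\quad(|\zeta-a|<1/5),\qquad\|c_n(a)\|_Y\le C5^n,$$
with $C$ independent of $a$. Indeed, $c_n(a)$ is a sum of at most $3(n+1)^{2m}$ terms of norm $O(4^n)$.

We factor $f$ through a Banach space, a familiar device for quasi-Banach-valued analytic functions (compare [Ka]). Let $\Lambda=\Omega\cap\frac1{20}(\mathbb Z+i\mathbb Z)$ and $d>2/\kappa$. The vectors
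$$(1+|a|)^{-d}6^{-n}c_n(a)\qquad(a\in\Lambda,\ n\ge0)$$
have $\kappa$-summable norms. They are therefore the images of the unit vectors under a bounded map $Q:\ell^1(\Lambda\times\mathbb N_0)\to Y$. The Banach space $Z=\ell^1/\ker Q$ injects into $Y$.

For $a\in\Lambda$ and $|\zeta-a|<1/12$, the vector $f(\zeta)$ is the image under $Q$ of the sequence $\big((1+|a|)^d6^n(\zeta-a)^n\big)_n$, placed on $\{a\}\times\mathbb N_0$. These discs cover $\Omega$. Hence $f:\Omega\to Z$ is holomorphic and has polynomial growth.

Take $\ell\in Z^*$ and put $F=\ell\circ f$. The width of $\Omega$ exceeds $m-1$. Solving (6) repeatedly for its first or last term therefore extends $F$ to an entire function. The extension satisfies (6) everywhere and has polynomial growth on each vertical strip.

Subtracting (6) at $\zeta$ from (6) at $\zeta+1$ gives $F(\zeta+m)=F(\zeta)$. So $F$ has polynomial growth on $\mathbb C$ and is a periodic polynomial, hence a constant. By (6), the constant is $0$. As $\ell$ was arbitrary, $f(0)=0$. This proves Theorem A. ∎

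## 4. Proof of Theorem B

The implication (1)⇒(2) follows from (P2), and (2)⇒(3) is trivial. Assume (3). We must prove that $\rho$ is additive. Composing with bounded real-linear functionals, we may assume that $P$ and $\rho$ are real-valued. By orthogonal additivity, we may treat the semifinite and type III summands separately.

### The semifinite summand

This is the argument of Watanabe and Sherman [S1, §5], for signed functions. We use the Mackey–Gleason theorem [BW1]: on an algebra without type $\mathrm I_2$ summand, a bounded finitely additive function on the projections extends to a bounded linear functional.

Suppose that $e$ has finite trace and $eMe$ has no $\mathrm I_2$ summand. The linear extension of $\rho$ from the projections of $eMe$ agrees with $\rho$ on positive elements with finite spectrum. By continuity it agrees with $\rho$ on $(eMe)_+$.

Every projection $e_0$ of finite trace lies under such an $e$. To see this, write the unit of the $\mathrm I_2$ summand of $e_0Me_0$ as $f_1+f_2$, where $f_1,f_2$ are equivalent abelian projections with central support $c$. Since $M$ has no $\mathrm I_2$ summand, $c(1-e_0)$ has central support $c$. It therefore dominates a projection $f_3\sim f_1$, and $e=e_0+f_3$ works.

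By density, $\rho$ is additive on this summand.

### The type III summand

Passing to the corner given by $\operatorname{supp}(z_1+z_2)$, we assume from now on that $M$ is $\sigma$-finite and of type III. The isometries
$$u_n=e_n+\sum_{j>n}s_{j+1}s_j^*$$
converge strongly to $1$ and satisfy $s_{n+1}^*u_n=0$.

Call a finite-dimensional real subspace $H\subset M$ *Euclidean* if $a^*b\in\mathbb R1$ for all $a,b\in H$. An orthonormal basis $(a_i)$ of $H$ consists of isometries with orthogonal ranges. Hence, for $z\in L^r_+$, the number
$$\sum_i\rho(a_iza_i^*)=\rho\Big(\sum_ia_iza_i^*\Big)$$
does not depend on the basis. Gleason's theorem [G] says that a bounded function on the unit sphere with this property is a quadratic form, provided $\dim H\ge3$. Thus
$$a\mapsto\rho(aza^*)\ \text{ is a quadratic form on each Euclidean }H\text{ with }\dim H\ge3.\tag{8}$$

Fix isometries $U,V\in M$ with $U^*V=0$. For $z\in L^r_+$ and isometries $v,w\in M$, define
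$$\beta_z(v,w)=\tfrac14\Big[\rho\big((Uv+Vw)z(Uv+Vw)^*\big)-\rho\big((Uv-Vw)z(Uv-Vw)^*\big)\Big].$$

**Lemma 4.1.** Each $\beta_z$ extends uniquely to a bounded real-bilinear form on $M\times M$. Moreover:

(a) $\beta_{vzv^*}(a,b)=\beta_z(av,bv)$ for every isometry $v$. In particular, $\beta_z(ia,ib)=\beta_z(a,b)$.

(b) The map $z\mapsto\beta_z$ is positively homogeneous and orthogonally additive.

(c) $\|\beta_{h^m}-\beta_{k^m}\|\le C\|h-k\|_p^\alpha$ for $h,k$ in any given bounded subset of $L^p_+$.

(d) In each variable, $\beta_z$ is continuous along bounded strong$^*$-convergent sequences.

*Proof.* Fix $z$ and $w$. For real $\lambda$ and an isometry $v$, put $\gamma(\lambda v)=\lambda\beta_z(v,w)$. This is well defined because $\beta_z(-v,w)=-\beta_z(v,w)$. The function $\gamma$ is linear on each Euclidean $H$. This is clear if $\dim H\le1$, and otherwise follows from (8) applied to $UH+\mathbb RVw$.

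Suppose that $\sum_{i=1}^n\lambda_iv_i=0$, with $\lambda\in\mathbb R^n$ and $v_i$ isometries. We claim that $\sum\lambda_i\gamma(v_i)=0$. Since $\gamma(u_kv_i)\to\gamma(v_i)$ by (P4), we may assume that some isometry $s$ satisfies $s^*v_i=0$ for all $i$.

Let $\Pi\in M_n(\mathbb R)$ be the projection onto $\lambda^\perp$, and let $G=(v_i^*v_j)\in M_n(M)$. Since $0\le G\le n$ and $G\lambda=0$, we have $G\le n\Pi$. Define
$$(y_1,\dots,y_n)=(ss_1,\dots,ss_n)\,(n\Pi-G)^{1/2}.$$
Then
$$y_i^*v_j=0,\qquad v_i^*v_j+y_i^*y_j=n\Pi_{ij}1,\qquad\sum_i\lambda_iy_i=0 .$$
For either fixed sign, the elements $v_i\pm y_i$ ($1\le i\le n$) span a Euclidean space. So does each pair $v_i,y_i$. Therefore
$$0=\sum_i\lambda_i\gamma(v_i\pm y_i)=\sum_i\lambda_i\gamma(v_i)\pm\sum_i\lambda_i\gamma(y_i),$$
and the claim follows. The same argument applies in the second variable. Since the isometries span $M$ over $\mathbb R$, the bilinear extension exists and is unique.

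Properties (a)–(d) and boundedness hold on pairs of isometries, by the definition, hypothesis (3) and (P4). They pass to $M\times M$ because every contraction $a$ is half the sum of four unitaries that depend strong$^*$-continuously on $a$. To obtain these, apply $b\mapsto b\pm i(1-b^2)^{1/2}$ to the real and imaginary parts of $a$. ∎

**Lemma 4.2.** For $h,k\in L^p_+$ and $b\in M$ in given bounded sets,
$$|\beta_{h^m}(b,1)-\beta_{k^m}(1,b^*)|\le C\,\|bh-kb\|_p^\alpha .$$

*Proof.* Put
$$H=s_1hs_1^*+s_2ks_2^*,\qquad A=s_2bs_1^*+s_1b^*s_2^*,\qquad\beta=\beta_{H^m},\qquad\delta=\|bh-kb\|_p .$$
The unitary $u=(A-i)(A+i)^{-1}$ satisfies $[u,H]=2i(A+i)^{-1}[A,H](A+i)^{-1}$. Hence $\|uHu^*-H\|_p\le4\delta$. By Lemma 4.1(a) and (c),
$$|\beta(c'u,d'u)-\beta(c',d')|\le C\delta^\alpha\|c'\|\|d'\|\qquad(c',d'\in M).$$
Take $c'=s_2^*(A+i)$ and $d'=-is_1^*(A+i)$. Expanding and using $\beta(i\cdot,i\cdot)=\beta$, the difference on the left becomes
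$$2\beta(s_2^*,s_1^*A)-2\beta(s_2^*A,s_1^*).$$
By Lemma 4.1(a) and (b), $\beta(c,d)=\beta_{h^m}(cs_1,ds_1)+\beta_{k^m}(cs_2,ds_2)$. So the last display equals $2\beta_{k^m}(1,b^*)-2\beta_{h^m}(b,1)$. ∎

The next lemma is the key step. We cut the relative modular spectrum into about $N$ narrow bands and apply Lemma 4.2 on each. Almost orthogonality of the bands makes the total error tend to zero.

**Lemma 4.3.** Let $h,k\in L^p_+$ have support $1$, and suppose that $k^m=ah^m$ with $a\in M$. Then $\beta_{k^m}(1,1)=\beta_{h^m}(a,1)$.

*Proof.* For $f\in C_c^\infty(\mathbb R)$, write $f(\xi)=\int\hat f(t)e^{it\xi}\,dt$ and put
$$b(f)=\int\hat f(t)\,k^{it}h^{-it}\,dt\in M .$$
We need three properties:
$$\|b(f)\|\le\|\hat f\|_1\le C\|f\|_2^{1/2}\|f'\|_2^{1/2},\tag{9}$$
$$\|b(f)h^{p/2}\|_2^2=\int|f|^2\,d\mu,\tag{10}$$
$$k^\sigma b(f)=b(e^{\sigma\xi}f)\,h^\sigma\qquad(\sigma>0).\tag{11}$$
Estimate (9) follows from Cauchy–Schwarz and Plancherel. In (10), $\mu$ is the finite spectral measure of the vector $h^{p/2}$ for the unitary group $\eta\mapsto k^{it}\eta h^{-it}$ on $L^2$.

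For (11), let $E_n=1_{[1/n,n]}(k)$ and $E_n'=1_{[1/n,n]}(h)$. The function $t\mapsto E_nk^{it}h^{-it}E'_n$ is entire and bounded on horizontal strips. Also $\hat f(t+i\sigma)$ is the transform of $e^{\sigma\xi}f$. Shifting the contour gives (11) after multiplication by $E_n$ on the left and $E'_n$ on the right. These projections increase to $1$, so (11) follows.

Fix $f$. Choose $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\sum_{j\in\mathbb Z}\chi(\xi-j)=1$. For an integer $N\ge1$, set
$$f_j(\xi)=f(\xi)\chi(N\xi-j),\qquad\lambda_j=e^{j/N},\qquad c_j=b\big((e^\xi-\lambda_j)f_j\big).$$
We keep only the $O(N)$ indices with $f_j\neq0$. For these, the $\lambda_j$ are uniformly bounded. Constants below do not depend on $N$ or $j$.

On the support of $f_j$ we have $|e^\xi-\lambda_j|\le C/N$. Thus (9) and (10) give
$$\|b(f_j)\|\le C,\qquad\|c_j\|\le C/N,\qquad\sum_j\|c_jh^{p/2}\|_2^2\le C/N^2 .$$
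By (P4), $\sum_j\|c_jh\|_p^q\le CN^{-q}$.

By (11), $kb(f_j)-b(f_j)\lambda_jh=c_jh$. Apply Lemma 4.2 to $\lambda_jh$, $k$ and $b(f_j)$, and sum over $j$. With $F_N=\sum_j\lambda_j^mf_j$, Hölder's inequality for sums gives
$$\big|\beta_{h^m}(b(F_N),1)-\beta_{k^m}(1,b(f)^*)\big|\le C\sum_j\|c_jh\|_p^\alpha\le CN^{1-\alpha/q-\alpha}.$$
This tends to $0$ because $\alpha>q/(q+1)$.

The function $F_N-e^{m\xi}f=\sum_j(\lambda_j^m-e^{m\xi})f_j$ is supported in $\operatorname{supp}f$, is $O(1/N)$, and has derivative $O(1)$. By (9), $b(F_N)\to b(e^{m\xi}f)$ in norm. Hence
$$\beta_{h^m}\big(b(e^{m\xi}f),1\big)=\beta_{k^m}\big(1,b(f)^*\big).\tag{12}$$

Next, $k^mk^{it}h^{-it}=(k^{it}ah^{-it})h^m$. So (11) and cancellation give
$$b(e^{m\xi}f)=\int\hat f(t)\,k^{it}ah^{-it}\,dt .$$
Choose $f$ with $f(0)=1$ and replace it by $f(\xi/n)$. As $n\to\infty$, the last integral tends to $a$ and $b(f)$ tends to $1$, both boundedly and in the strong$^*$ topology. Now (12) and Lemma 4.1(d) prove the lemma. ∎

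**Lemma 4.4.** For every isometry $v\in M$, the function $z\mapsto\rho(vzv^*)-\rho(z)$ is additive.

*Proof.* Let $z_1,z_2\in L^r_+$ have support $1$, and put $z=(z_1^2+z_2^2)^{1/2}$. By (P3), $z_i=a_iz$ with $a_i\in M$. Lemma 4.3 gives
$$\beta_{z_1+z_2}(1,1)=\beta_z(a_1+a_2,1)=\beta_{z_1}(1,1)+\beta_{z_2}(1,1).$$
Elements with support $1$ are dense in $L^r_+$, so $z\mapsto\beta_z(1,1)$ is additive. This holds for every choice of $U,V$.

Write $\rho_v(z)=\rho(vzv^*)$. If $v,v'$ are isometries with $v^*v'=0$, choose $U=(v+v')/\sqrt2$ and $V=(v-v')/\sqrt2$. Then $2\beta_z(1,1)=\rho_v(z)-\rho_{v'}(z)$, so $\rho_v-\rho_{v'}$ is additive.

For an arbitrary isometry $v$, both $u_nv$ and $u_n$ have range orthogonal to that of $s_{n+1}$. Hence $\rho_{u_nv}-\rho_{u_n}$ is additive. Let $n\to\infty$. ∎

### Conclusion when $r>1$

Put
$$D(z_1,z_2)=\rho(z_1)+\rho(z_2)-\rho(z_1+z_2),\qquad z^{(n)}=\frac1n\sum_{j=1}^ns_jzs_j^* .$$
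Lemma 4.4, homogeneity and orthogonal additivity give $D(z_1,z_2)=D(z_1^{(n)},z_2^{(n)})$. Since $\|z^{(n)}\|_r=n^{1/r-1}\|z\|_r\to0$, we get $D=0$.

### Conclusion when $r=1$

*Reduction to an invariant function.* We adapt the minimality argument of Johnson and Ringrose [JR]. By Lemma 4.4, $\rho_v-\rho=\operatorname{tr}(c_v\,\cdot)$ for a uniformly bounded family $c_v\in M_{\rm sa}$.

The weak$^*$-continuous affine maps $A_v(y)=v^*yv+c_v$ satisfy $A_v(c_w)=c_{wv}$. They therefore preserve the weak$^*$-closed convex hull of the $c_w$. By Zorn's lemma, there is a minimal nonempty weak$^*$-compact convex set $K\subset M_{\rm sa}$ invariant under all $A_v$. The set $K-K$ is compact, convex, symmetric, and invariant under all maps $y\mapsto v^*yv$.

Suppose that $K$ has more than one point. Choose $y\in K-K$ and $\varepsilon>0$ with $e=1_{[\varepsilon,\infty)}(y)\ne0$. Since $M$ is $\sigma$-finite of type III, $e$ is equivalent to its central support $c$. So some isometry $v$ has range $e+1-c$, and then $cv^*yv\ge\varepsilon c$.

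By Dixmier's averaging theorem, $K-K$ contains a central element $y_0$ with $cy_0\ge\varepsilon c$. In particular, $y_0\ne0$. The set $\{y\in K:y+y_0\in K\}$ is nonempty, compact, convex and invariant, so it equals $K$. Thus $K+y_0\subset K$, which contradicts boundedness.

Hence $K=\{y\}$ for some $y$, and $\rho_0=\rho+\operatorname{tr}(y\,\cdot)$ satisfies
$$\rho_0(vzv^*)=\rho_0(z)\qquad\text{for all isometries }v.$$
The function $\rho_0$ is homogeneous and orthogonally additive. By hypothesis (3) and (P2), it is uniformly continuous on bounded sets. It remains to prove that $\rho_0$ is additive.

*The invariant case.* For $z\in L^1_+$, define a normal functional on the centre $Z(\widetilde M)$ by
$$\hat z(a)=\tau\big(1_{(1,\infty)}(z)\,a\big).$$
The main theorem of Haagerup and Størmer [HS] states that
$$\inf_{u\in\mathcal U(M)}\|uzu^*-z'\|_1=\|\hat z-\hat z'\|\qquad(z,z'\in L^1_+).\tag{13}$$
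It follows from the definition that $z\mapsto\hat z$ is orthogonally additive and invariant under conjugation by isometries. Also $\widehat{\lambda z}=\lambda\,\hat z\circ\theta_{\log\lambda}$ for $\lambda>0$, and $\hat z(a)=\operatorname{tr}(za)$ for $a\in Z(M)$.

Given $z_1,z_2\in L^1_+$, put
$$z=z_1+z_2,\qquad z'=s_1z_1s_1^*+s_2z_2s_2^*,\qquad\omega=\hat z-\hat z' .$$
Then $\omega$ vanishes on $Z(M)$. Since $\log2$ and $\log3$ generate a dense subgroup of $\mathbb R$, the algebra $Z(M)$ is the common fixed algebra of $\theta_{\log2}$ and $\theta_{\log3}$ in $Z(\widetilde M)$. By Hahn–Banach, $\omega$ is a norm limit of functionals
$$(\omega_1-\omega_1\circ\theta_{\log2})+(\omega_2-\omega_2\circ\theta_{\log3})$$
with $\omega_1,\omega_2$ normal. Telescoping gives
$$\Big\|n^{-2}\sum_{0\le i,j<n}\omega\circ\theta_{-\log(2^i3^j)}\Big\|\longrightarrow0.\tag{14}$$

We realize these averages inside $L^1$, much as in the theory of embezzlement [LSWW]. With the notation $z^{(n)}$ introduced above, put
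$$W_n(z)=n^{-2}\sum_{0\le i,j<n}s_{1+i+nj}\;z^{(2^i3^j)}\;s_{1+i+nj}^* .$$
Then $\|W_n(z)\|_1=\|z\|_1$, $\rho_0(W_n(z))=\rho_0(z)$, and
$$\widehat{W_n(z)}=n^{-2}\sum_{0\le i,j<n}\hat z\circ\theta_{-\log(n^22^i3^j)} .$$
The same holds for $z'$. By (13) and (14), the distance between the unitary orbits of $W_n(z)$ and $W_n(z')$ tends to $0$. Invariance and uniform continuity of $\rho_0$ now give
$$\rho_0(z_1+z_2)=\rho_0(z')=\rho_0(z_1)+\rho_0(z_2).$$
This proves Theorem B. ∎

## 5. Proof of Theorem C

We follow Sherman's plan [S1, §§3–4] of passing to a map between preduals, with Theorem B in place of $\mathrm{EP}p$. We use three published results.

- An $L^p$-isometry, $p\neq2$, sends orthogonal positive elements to elements with orthogonal left supports and orthogonal right supports. This follows from the equality case of Clarkson's inequality ([RX]; see [S1, Theorem 2.3]).
- Theorem C holds when $M$ is semifinite ([JRS]; see [S1, Theorem 2.2 and the remark after Theorem 3.2]).
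- Let $S_0:M_*\to N_*$ be a positive linear map that preserves orthogonality of positive functionals. Then there is a normal Jordan $*$-homomorphism $J:M\to N$ with $J(\operatorname{supp}\varphi)=\operatorname{supp}S_0\varphi$ for $\varphi\ge0$, and $S_0^*(J(a))=S_0^*(1)a$ for $a\in M$ ([BW2]; see [S1, Theorem 3.1]).

Define
$$P:L^p(M)_+\to L^1(N),\qquad P(x)=\mathcal M_{p,1}(Tx).$$
This map is homogeneous of degree $p$. It is orthogonally additive by the first result, and Lipschitz on the positive unit ball by (P2).

On the type $\mathrm I_2$ summand of $M$, the map $\varphi\mapsto P(\varphi^{1/p})$ is additive by the second result. On the complementary summand it is additive by Theorem B with $m=p$. So there is a bounded linear map $S:L^1(M)\to L^1(N)$ with
$$S\varphi=\mathcal M_{p,1}\big(T(\varphi^{1/p})\big),\qquad\|S\varphi\|_1=\|\varphi\|_1\qquad(\varphi\ge0).$$

For $\varphi\ge0$, let $K_\varphi$ be the set of contractions $c\in N$ with $\operatorname{tr}(c^*S\varphi)=\|\varphi\|_1$. These sets are nonempty and weak$^*$-compact, and $K_{\varphi+\psi}\subset K_\varphi\cap K_\psi$. Choose $c$ in their intersection.

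Write $S\varphi=u|S\varphi|$ and $e=u^*u$. Equality in the Cauchy–Schwarz inequality gives $c|S\varphi|^{1/2}=u|S\varphi|^{1/2}$, so $ce=u$. Since $c$ is a contraction, it follows that $c^*ce=e$. Hence the linear map $S_0=c^*S$ satisfies
$$S_0\varphi=|S\varphi|=|T(\varphi^{1/p})|^p\qquad(\varphi\ge0).$$
Thus $S_0$ is positive, preserves orthogonality, and has $S_0^*(1)=1$.

Take $J$ from the third result. Then $S_0^*\circ J=\mathrm{id}_M$. So $J$ is injective, and $E=J\circ S_0^*$ is a normal positive projection onto $J(M)$ with $E(1)=J(1)$. Moreover, $S_0\varphi=\varphi\circ J^{-1}\circ E$.

By normality, $J(1)$ is the supremum of the projections $\operatorname{supp}S_0\varphi$. Therefore $w=cJ(1)$ satisfies $w^*w=J(1)$. Finally, $T(\varphi^{1/p})$ and $S\varphi$ have the same polar part, so
$$T(\varphi^{1/p})=u|S\varphi|^{1/p}=w\,(\varphi\circ J^{-1}\circ E)^{1/p}.\qquad∎$$
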